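# Plane sextics with a type $\mathbf E_6$ point, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of Degtyarev's theorems on maximizing plane sextics with a type $\mathbf E_6$ point: their classification, the fundamental groups of the irreducible curves not of torus type, and the groups of their perturbations.

## 1. Introduction

### 1.1. The subject

We consider pairs $(B,P)$ satisfying the following condition:

$(*)$ $B\subset\mathbb P^2$ is a sextic whose singular points are simple and not of type $\mathbf E_7$ or $\mathbf E_8$, and $P\in B$ is a point of type $\mathbf E_6$.

The sextic is *maximizing* if its Milnor numbers add up to $19$. It is of *torus type* if it has an equation $f_2^3+f_3^2=0$ with $\deg f_i=i$.

Maximizing sextics were enumerated arithmetically by Yang [Y] and Shimada [S]. Degtyarev [D5] (see also [D7]) constructed those satisfying $(*)$ by means of dessins d'enfants. He then found their groups, and those of their perturbations, mostly by running GAP on one presentation after another.

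### 1.2. Results

We reprove the three principal theorems of [D5].

**Theorem 1.** *Up to projective equivalence, or equivalently equisingular deformation, there are $93$ maximizing pairs satisfying $(*)$. The curve is irreducible in $53$ cases and reducible in $40$. The singularities are those listed in §2.5.*

Our list agrees with the tables of [D5]. It contains $58$ distinct sets of singularities: $29$ for irreducible curves and $30$ for reducible ones, with one in common. The numbers $71$, $40$, $32$ stated in [D5] include one extra for each pair of complex conjugate curves.

**Theorem 2.** *Let $B$ be an irreducible curve from Theorem 1, not of torus type. Then $\pi_1(\mathbb P^2\smallsetminus B)=\mathbb Z_6$, unless the singularities are $2\mathbf E_6\oplus\mathbf A_4\oplus\mathbf A_3$, in which case the group is $SL(2,\mathbb F_5)\rtimes\mathbb Z_6$.*

**Theorem 3.** *Let $B'$ be a proper perturbation of any curve from Theorem 1. If $B'$ is irreducible and not of torus type, then $\pi_1(\mathbb P^2\smallsetminus B')=\mathbb Z_6$.*

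There are three simplifications. First, we replace the dessin by its dual triangulation, where each triangle gives a relation $pqr=x$. Second, we pass to a quotient without centre. Most groups then become quotients of $\mathbb Z_4*\mathbb Z_3$, and a few lines of calculation replace coset enumeration. Third, one index count in the modular group replaces the examination of individual perturbations.

### 1.3. Acknowledgements

The reduction to trigonal curves and the van Kampen presentation (§§2.1, 3.1) come from [D3, D4] and are also the starting point of [D5]. No result proved in [D5] is used, but three ideas are borrowed from it: sorting the curves by the shape of the distinguished hexagon, factoring out central elements, and the argument of Case 1 below. Lemma 3.2 is an elementary version of a criterion of Tokunaga [T]. The link between dihedral quotients and subgroups of the modular group is developed in [D6].

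## 2. The classification

### 2.1. The settings

A *diagram* is a connected graph $T$ in the oriented sphere, possibly with loops and multiple edges, such that:

- every face is a triangle or a monogon;
- some vertices are *starred*, and an unstarred vertex $H$ of degree $6$ is distinguished;
- the total *weight* is $8$, where a triangle weighs $1$, a star $2$, and a monogon $3$.

Diagrams are dual to the skeletons of [D3, D4]. In these terms, the results of [D4, §§2–3] read as follows.

*Projection from $P$ gives a bijection between the projective (equivalently, deformation) classes of maximizing pairs satisfying $(*)$ and the diagrams up to orientation-preserving homeomorphism. A vertex other than $H$, of degree $n$, represents a point $\mathbf A_{n-1}$, or $\mathbf D_{n+4}$ if starred. A monogon represents a further point $\mathbf E_6$. The curve is reducible if and only if there are no monogons and there is a* splitting set, *that is, a set of vertices containing exactly one corner of each triangle.*

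Mirror images represent complex conjugate curves.

### 2.2. Small pieces

An *ear* is a loop enclosing a single pendant edge, and hence one folded triangle. Its *base* is the vertex of the loop, and its *tip* is the enclosed vertex. Its *apex* is the third vertex of the triangle outside the loop.

A connected plane graph, with its bounded faces filled in, is a tree-like union of discs and bridges. We call it a *cactus*. A disc with $k$ triangles, perimeter $p$ and $i$ inner vertices has $k=p+2i-2$. So the discs with $k\le2$ are:

- the ear $O$ and the triangle $\Delta$;
- the square $\square$ with a diagonal;
- the bigon $\Theta$ with an inner vertex joined to both ends;
- the bigon $\Phi$ with an ear inside.

Suppose a loop encloses three triangles. Removing the triangle adjacent to the loop leaves $\Theta$, or $\Phi$ in one of two positions, or two ears. Closing these four discs with an ear gives the spheres with vertex degrees
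$$(6,3,2,1),\quad(5,5,1,1),\quad(8,2,1,1),\quad(9,1,1,1).$$
These are all the four-triangle spheres with a loop, since a loop encloses an odd number of triangles. The loopless ones are the tetrahedron $(3,3,3,3)$ and $\Theta\cup\Theta=(4,4,2,2)$. The two-triangle spheres are $(2,2,2)$ and $(4,1,1)$. We write $(3,1,E)$ for an ear closed by a monogon.

### 2.3. The case of a loop at $H$

No triangle has all its corners at $H$. Otherwise its sides would be three loops bounding monogons, and the weight would be at least $10$. Hence, on each side of a loop at $H$, the first and last edges at $H$, if there are any, lead to one vertex different from $H$. The loop divides the other four half-edges at $H$ in one of three ways.

**Family I: $1+3$.** One side is an ear. The other has triangles $HHC$, $HDC$, $HCD$, which surround a cactus of perimeter $2$. This cactus and a possible star on the tip have total weight $4$.

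Either the cactus is a single edge, or gluing its two boundary edges gives a sphere $T'$ from §2.2 with an oriented edge $C\to D$, the *root*. Conversely, $T$ is recovered from the rooted sphere and the stars. The degree of $C$ increases by $3$ and that of $D$ by $2$. Up to rotation, the numbers of roots are:

- $12,6,6,4,1,3$ for the four-triangle spheres, in the order above;
- $4$ for $(3,1,E)$;
- $1$ and $3$ for the two-triangle spheres, each with four places for a star.

The single edge admits three choices of two stars. This gives $32+4+16+3=55$ diagrams.

A splitting set must contain the tip and $C$, and must omit $H$. So $B$ is reducible exactly when the cactus is an edge or $T'$ has a splitting set containing $C$.

**Family II: $2+2$.** Each side has triangles $HHK$ and $HKK$, followed by a loop at its vertex $K$. The remaining weights on the two sides are $1$ and $3$. Thus one side ends in an unstarred ear with base of degree $5$. The other ends in one of the four discs with three triangles, or an ear with starred base or tip, or a monogon. This gives $7$ diagrams.

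All are irreducible. A splitting set would contain $H$, the apex of an ear, but it cannot contain a vertex carrying a loop.

**Family III: $0+4$.** The loop bounds a monogon, so $B$ is irreducible. If the two middle half-edges form another loop, $T$ is determined. Otherwise there remains a cactus of perimeter $3$ and weight $1$, with a marked outer corner. It is $\Delta$, or $O$ with a bridge and one of three markings. This gives $5$ diagrams.

### 2.4. The case of no loop at $H$

**Family IV.** Deleting $H$ leaves a cactus of perimeter $6$ and weight $2$. The possibilities and their numbers are:

- a tree with three edges and one star: $4$;
- $\square$ with one bridge: $2$;
- $\Theta$ with two bridges: $3$;
- $\Phi$ with two bridges: $5$;
- two ears attached to a path of length two: $6$;
- two copies of $\Delta$: $1$;
- $\Delta$ and $O$, either joined by a bridge or sharing a vertex, with a pendant edge in one of the four outer corners in the latter case: $5$.

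This gives $26$ diagrams.

If $\Delta$ occurs, there is no splitting set. A set containing $H$ would miss $\Delta$, and a set omitting $H$ would contain exactly one end of each side of $\Delta$.

In the other cases there is one. For a tree, $\Theta$, or two ears, take $H$ and the inner vertices. For $\square$ and $\Phi$, take the inner vertices and every other boundary vertex, avoiding the diagonal or the loop.

### 2.5. The list

An entry lists the degrees of the vertices other than $H$, omitting unstarred $1$'s, with $E$ for each monogon. The prefix $2\times$ denotes a mirror pair. In Family I the entry begins with $\deg C,\deg D$ (one number if $C=D$), and a star outside the bracket belongs to the tip of the ear at $H$. Subscripts refer to §3.

| Family | Irreducible | Reducible |
|---|---|---|
| I, $(6,3,2,1)$ | $2\times(11;3,2)_3$, $2\times(9,5;2)_4$, $(9,4;3)_t$, $(9,3;3,2)_t$, $(5,8;3)_6$, $(5,5;6)_7$ | $2\times(6,8;2)$, $(6,4;6)$, $(4,8;3,2)$ |
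| I, $(5,5,1,1)$ | $2\times(10;5)_3$, $2\times(8,7)_4$, $(8,3;5)_5$, $(4,7;5)_8$ | |
| I, $(8,2,1,1)$ | $2\times(13;2)_3$, $(11,4)_4$, $(11,3;2)_5$ | $(5,10)$, $(4,10;2)$ |
| I, $(9,1,1,1)$ | $2\times(14)_3$, $(12,3)_t$, $(4,11)_1$ | |
| I, $(3,3,3,3)$ | $(6,5;3,3)_t$ | |
| I, $(4,4,2,2)$ | | $(7,6;2,2)$, $(7,4;4,2)$, $(5,6;4,2)$ |
| I, $(3,1,E)$ | $2\times(8;E)_3$, $(6,3;E)_t$, $(4,5;E)_{\rm ex}$ | |
| I, $(2,2,2)$ | | $(5^*,4;2)$, $(5,4^*;2)$, $(5,4;2^*)$, $(5,4;2)^*$ |
| I, $(4,1,1)$ | $(9^*)_3$, $2\times(9;1^*)_3$, $(9)^*_1$, $(7^*,3)_4$, $(7,3^*)_4$, $(7,3;1^*)_5$, $(7,3)^*_9$ | $(4^*,6)$, $(4,6^*)$, $(4,6;1^*)$, $(4,6)^*$ |
| I, edge | | $(3^*,2^*)$, $(3^*,2)^*$, $(3,2^*)^*$ |
| II | $(5,7,3,2)$, $(5,6,5)$, $(5,9,2)$, $(5,10)$, $(5,5^*)$, $(5,5,1^*)$, $(5,4,E)_{\rm ex}$ | |
| III | $(2,E,E)_t$, $(4,3,3,E)_t$, $(6,3,E)_t$, $2\times(7,2,E)_2$ | |
| IV, tree | | $(4^*,4,2,2)$, $(4,4,2^*,2)$, $(6^*,2,2,2)$, $(6,2^*,2,2)$ |
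| IV, $\square$ | | $(6,4,3,3,2)$, $(5,4,4,3,2)$ |
| IV, $\Theta$ | | $(8,4,2,2,2)$, $(6,4,4,2,2)$, $(6,6,2,2,2)$ |
| IV, $\Phi$ | | $(10,3,2,2)$, $(8,4,3,2)$, $(7,6,2,2)$, $(6,5,4,2)$, $(8,5,2,2)$ |
| IV, $O,O$ | | $(6,6,4)$, $(10,4,2)$, $2\times(8,6,2)$, $(12,2,2)$, $(12,2,2)$ |
| IV, $\Delta,\Delta$ | $(6,3,3,3,3)_t$ | |
| IV, $\Delta,O$ | $(6,5,3,3)_t$, $2\times(9,3,3,2)_t$, $2\times(7,5,3,2)_2$ | |

The two columns contain $53$ and $40$ diagrams. This proves Theorem 1. ∎

## 3. The computation

### 3.1. Preliminaries and notation

We write $\bar g=g^{-1}$. For a triple $(p,q,r)$ with product $x$, put $g_k=\bar x^kgx^k$ and call $g\mapsto g_1$ the *shift*. The braid group $\mathbb B_3$ is generated by the moves
$$R(p,q,r)=(q,r,p_1),\qquad S(p,q,r)=(p,r,\bar rqr).$$
Its centre is generated by $R^3$, the shift. The quotient $\Gamma=PSL(2,\mathbb Z)$ acts transitively on the corners of $T$: the move $R$ leads to the next corner of the same face, and $S$ to the next corner at the same vertex. Fix a base corner at $H$.

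We use the following description from [D3, D4]; see also [D6, §3].

*The local braid monodromy is $S^n$ at an unstarred vertex of degree $n$, $S^nR^3$ at a starred one, and $R^4$ at a monogon. Transported to the base corner along disjoint paths, these braids have product $R^{12}$. Let $M$ be generated by all of them except the one at $H$. The image of $M$ in $\Gamma$ is the stabilizer of the base corner, and $G=\pi_1(\mathbb P^2\smallsetminus B)$ is*
$$G=\langle\alpha,\beta,\gamma\mid M\text{ fixes }(\alpha,\beta,\gamma),\ \ x^4=(\beta\gamma)^3\rangle,\qquad x=\alpha\beta\gamma .$$
*The local fundamental group at $P$ has image $\langle\alpha,x\rangle$.*

The last relation makes $S^6$ and $R^{12}$ agree on the base triple. Hence any one generator of $M$ can be omitted from the presentation.

Each corner thus carries a triple with product $x$, defined up to shift. We call it a *frame*. Its entries generate $G$, and its first entry is the *label* of the vertex. In a triangle, the three entries are labels of the three vertices. The *period* of a vertex is the length of the $S$-orbit of its frames. We have these rules.

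- Across the sides of a triangle with frame $(p,q,r)$ lie the frames $(p,\cdot\,,q)$, $(q,\cdot\,,r)$ and $(p,r,\cdot\,)$.
- The period of an unstarred vertex other than $H$ divides its degree.
- The label of a starred vertex commutes with $x$.
- If $a$ is a label of $H$ and $y=\bar ax$, then $x^4=y^3$. If $G=\langle a,x\rangle$, this element is central. This happens whenever $H$ carries a loop.

**Lemma 3.1.** *Consider an ear with unstarred tip. The adjacent triangle has frames*
$$(b,w,b),\qquad(w,b,b_1),\qquad(b,b_1,w_1),$$
*where $b$ and $w$ are labels of the base and the apex. Put $v=bw$, so that $x=vb$ and $xw=v^2$. Suppose the base is unstarred, differs from $H$, and has degree $n$.*

1. *If $n=2k$, then $v^k$ is central.*
2. *If $n=2k+1$, then $(v^kb)^2=v^n$ is central.*
3. *If $n=5$, then $S(w,b,b_1)=(w,b_1,w_2)$.*

*Proof.* The frame at the tip is fixed by $S$, so it is $(\,\cdot\,,b,b)$. This gives the three frames. The relation at the base is $bwb\cdots=wbw\cdots$, with $n$ letters on each side. Since $G=\langle b,w\rangle$, this gives (1) and (2). For $n=5$ it reads $xwb=wxw$, or $wb\bar w=w_1$. The last entry of $S(w,b,b_1)$ is $b$ conjugated by $bb_1=\bar wx$, which is $(wb\bar w)_1=w_2$. ∎

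### 3.2. Curves of torus type

By [D1], *an irreducible sextic with simple singularities is of torus type if and only if its group maps onto $\mathbb S_3$.*

Identify the transpositions of $\mathbb S_3$ with the reflections $\xi\mapsto p-\xi$ of $\mathbb F_3$. The triples whose product is the reflection $0$ form the plane $V=\{p-q+r=0\}$. On $V$, the braids $S$ and $R^4$ act as transvections, and $R^3=-1$. A nonzero vector fixed by $M$ defines an epimorphism $G\to\mathbb S_3$.

**Lemma 3.2.** *For the entries marked $t$, the group $M$ fixes a nonzero vector of $V$. Hence these curves are of torus type.*

*Proof.* There are no stars. If there are $\varepsilon$ monogons, Euler's formula gives $6-2\varepsilon$ vertices. By the table, at least $3-\varepsilon$ of them, counting $H$, have degree divisible by $3$. So at most three local monodromies act nontrivially on $V$, and they are transvections with product $1$. Two transvections with different axes have a product of trace $\ne2$. Hence all the axes coincide. ∎

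### 3.3. Removing the centre

A finitely generated nonabelian group with cyclic abelianization has a nonabelian quotient without centre. Indeed, by Zorn's lemma it has a nonabelian quotient $Q$ all of whose proper quotients are abelian. If $Z(Q)\ne1$, then $Q/Z(Q)$ is cyclic, so $Q$ is abelian, a contradiction.

For an irreducible sextic the abelianization is $\mathbb Z_6$. **In §§3.3–3.4 we therefore replace $G$ by a quotient without centre and show that this quotient is abelian.** All the central elements found above become trivial. We put $t=x^2$, and we may replace $T$ by its mirror image.

**Case 1.** Two ears with unstarred tips are $j$ steps apart at a common base of degree $n$, where $(j,n)=(3,11)$ or $(4,9)$. Since $S$ preserves the first entry, the frame $(b,w,b)$ recurs after $j$ steps. The period divides $\gcd(j,n)=1$, so $b=w$.

**Case 2.** An ear has apex $H$ and base of degree $7$. Then $v^7=1$ and $v^2=xa$. So $G=\langle v,x\rangle=\langle a,x\rangle$, and $x^4=y^3=1$. The element $v^3b=xax=t\bar yx$ has square $1$ and is conjugate to $\bar x\bar y$. Thus $G$ is a quotient of the $(2,3,4)$ triangle group, of order $24$. Hence $v=1$.

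### 3.4. Family I

Here $G=\langle x,y\rangle$ and $x^4=y^3=1$. First let the tip of the ear at $H$ be unstarred. The triangles $HCH$ and $HDC$, and the face across $DC$, have frames
$$(a,c,a),\qquad(a,d,c),\qquad(d,e,c).$$
From $ca=dc=y$ we get
$$a=x\bar y,\qquad c=\bar y\bar x,\qquad d=yxy.\tag{1}$$

**Case 3.** The root is a loop, and we may assume that the side $DC$ bounds an ear with unstarred tip. Then $c=d_1$, which gives $yxyty\bar x=1$. With $w=yt$ this reads $xw\bar x=w^{-2}$. Hence $twt=w^4$ and $\bar y=y^2=w^5$. It follows that $x\bar y\bar x=y^2=\bar y$.

**Case 4.** We may assume that the triangle $(d,e,c)$ adjoins an ear with unstarred tip, base $C$ and apex $D$. Then $dc_{-1}c=x$, that is, $(yx)^2=(ty)^2$. So $xyx=(\bar yt)\,y\,(ty)$ has cube $1$, and so does its conjugate $ty$. Therefore $yxyx=\bar yt$, which gives $\bar yxy=x$.

**Case 5.** Here $\deg D=3$ and $3\nmid\deg C$. The frame $(d,c,a_1)$ gives $ca_1c=a_1ca_1$. With $t^+=yt\bar y$ and $t^-=\bar yty$, this becomes $xt^+x=t^-$. Equivalently,
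$$xt^+\bar x=t^-t,\qquad\bar xt^-x=t^+t .$$
Squaring shows that $t$ commutes with $t^\pm$. Since $y$ permutes $t,t^+,t^-$ cyclically, they generate a normal elementary abelian $2$-group $N$.

Modulo $N$ we have $c=a_1$, so $x=aa_1a$, and $ax=xa_1$ becomes $aa_1a=a_1aa_1$. The period of the frame $(c,a,a_1)$ then divides both $3$ and $\deg C$. So $a=a_1$ modulo $N$, and $G/N$ is abelian.

Thus $\langle N,x\rangle$ is a normal $2$-subgroup. Its Frattini subgroup contains $t$, hence $N$. So it equals $\langle x\rangle$, on which an element of order $3$ acts trivially.

**Case 6: $(5,8;3)$.** The triangle $(d,\cdot\,,e)$ adjoins an ear with base $D$, so its frame is $(d,d_1,e)$ and $G=\langle d,x\rangle$. From $dd_1e=dec=x$ we get $c=d_1d_2\bar d_1$. Lemma 3.1(1) gives $(\bar xd)^4=1$, that is, $dd_1d_2d_3=1$. By (1),
$$\bar x=dc^2=\bar d_3d_2\bar d_1=x\bar dxdx\bar dx ,$$
so $dxd=xdx$. Having no centre, $G$ is a quotient of
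$$\langle d,x\mid dxd=xdx,\ (dx)^3=x^4=1\rangle=\mathbb S_4 .$$
In this group $\bar xd$ has order $3$. Hence $d=x$ in $G$.

**Case 7: $(5,5;6)$.** The triangle $(d,\cdot\,,e)$ adjoins an ear with apex $D$ and base of degree $6$. With $b=e_{-1}$ we have the frames $(b,d,b)$ and $(b,c_{-1},d)$, and $(db)^3=1$. So (1) also holds with $(a,c,d,y)$ replaced by $(b,d,c_{-1},db)$. In particular,
$$(xd)^3=1,\qquad xc_{-1}=d^{-2}.$$

Put $r=yt\bar yt$, so that $trt=\bar r$ and $tyt=\bar ry$. The second relation says $d^2=tyt$, or $y_1=ryt$. Hence $r_1=y_1t\bar y_1t=r^3$ and $y_2=r^4y$. Comparing with $y_2=\bar ry$ gives $r^5=1$. Also $xd=y_3ty=\bar r^2y^2$. So $y$, $r^2y$ and $r^4y$ all have cube $1$.

Let $g,g',g''$ be the successive conjugates of $g=r^2$ by $r^2y$. These relations give $gg'g''=1=g''g'g$, so the three elements commute. Hence $\langle r,y\rangle$ has odd order. It contains $t$, because
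$$1=y_1^3=ry\cdot\bar r^2y\cdot ry\cdot t .$$
Thus $t=r=1$ and $y_1=y$.

**Case 8: $(4,7;5)$.** The triangle $S^{-2}(d,e,c)$ adjoins an ear with apex $D$ and base of degree $5$. Lemma 3.1 gives
$$e=d_2,\qquad xd=v^2,\qquad v^5=(vx)^2=1 .$$
Hence $xv\bar x=\bar vt$ and $(\bar vt)^5=1$. The relation $dd_2c=x$ gives $y=tdtdt=xv^2xv^2t=\bar vtvt$. Therefore
$$v^2=xyx\cdot y=tv\,(t\bar vt\bar vt)\,vt=tv\,(vtvtv)\,vt=qvq,\qquad q=tv^2t .$$
So $(qv)^2=v^3$, and $q$ commutes with $v$. Then $q^2=v$, which means $(\bar vt)^2=1$. Hence $\bar vt=1$, so $v=1$ and $G=\langle x\rangle$.

Now let the tip of the ear at $H$ be starred. Its frame is fixed by $SR^3$, so it is $(m,a,a_{-1})$ with $m$ commuting with $x$. Then $(ax)^2=aa_{-1}t$ commutes with $x$ and with $ax$, so it is trivial. This means $tyt=\bar y$.

Put $q=y_1$, so that the shift acts by $y\mapsto q\mapsto\bar y$. The frames $(a,c,a_{-1})$ and $(a,d,c)$, with $a_{-1}=yx$, give
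$$c=y\bar q\bar x,\qquad d=\bar yqx.\tag{2}$$

**Case 9: $(7,3)^*$.** As in Case 4 we have $dc_{-1}c=x$, which now reads $t=(\bar yq)^2y\bar q$. The element $tq=\bar y(q\bar yq)y$ has square $1$ and is conjugate to $\bar q\bar y$. Shifting gives $(y\bar q)^2=1$, so $(\bar yq)^2=1$ and $tq=y$. Thus $y^2=1$, and $y=1$.

### 3.5. Family II and the exceptional curve

We return to the full group $G$. In Family II an ear has apex $H$ and base of degree $5$. By Lemma 3.1, with $u=vx$, the group $G$ is a quotient of
$$\tilde G=\langle u,v\mid u^2=v^5,\ x^4=y^3\rangle,\qquad x=\bar vu,\quad y=\bar v^2x^2 .$$

The elements $u^2$ and $x^4$ are central in $\tilde G$. Modulo them, $\langle v,uvu\rangle=\langle\bar v^2,x^2\rangle$ has index at most $2$ and is a quotient of the $(2,3,5)$ triangle group, of order $60$. On the other hand, $u=(12)$ and $v=(12345)$ satisfy all the relations. Composing from right to left, they give
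$$x=(2543),\quad y=(145),\quad a=(14)(253),\quad aa_2=(15)(24).$$
So $\tilde G$ is a central extension of $\mathbb S_5$. Since the proper quotients of $\mathbb S_5$ are cyclic, the map $\tilde G\to\mathbb S_5$ factors through every nonabelian quotient of $\tilde G$.

Let $K$ be the neighbour of $H$ on the other side of the loop. By Lemma 3.1(3), the triangle $HHK$ has frame $(a,a_2,k)$. In $\mathbb S_5$, the element $aa_2$ is an involution not commuting with $a$, so $K$ has period exactly $4$. Moreover, $k$ moves $1$, so it does not commute with $x$. Hence $G$ is abelian unless $K$ is unstarred and $4\mid\deg K$. This leaves only $(5,4,E)$.

For this diagram $G=\tilde G$. Indeed, the relation at $K$ holds because $(aa_2)^2$ is central, and the relation at the monogon can be omitted. The abelianization is $\mathbb Z_6$, and the Schur multiplier of $\mathbb S_5$ is $\mathbb Z_2$. Hence $|G|\le6\cdot2\cdot60=720$.

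For the lower bound, let an involution $u$ act on $SL(2,\mathbb F_5)$ by conjugation by $\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$. Take $v=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so that $uvu=\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. The trace of $\bar v^j\,u\bar vu$ is $2+3j$. So $x^2$ has trace $0$ and $y$ has trace $1$, whence $x^4=y^3=-1$. Thus $G$ maps onto $SL(2,\mathbb F_5)\rtimes\mathbb Z_2$ as well as onto $\mathbb Z_3$, and
$$G=(SL(2,\mathbb F_5)\rtimes\mathbb Z_2)\times\mathbb Z_3=SL(2,\mathbb F_5)\rtimes\mathbb Z_6 .$$

It remains to show that the two diagrams marked "ex" describe one curve, seen from its two points $P,Q$ of type $\mathbf E_6$. Otherwise a projective automorphism $\varphi$ of $B$ would exchange $P$ and $Q$. By Bézout's theorem no three of the four singular points are collinear, so $\varphi^2=1$. The isolated fixed point of $\varphi$ lies on the line $PQ$, so the points $\mathbf A_4$ and $\mathbf A_3$ lie on the fixed line $\ell$.

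Near $\mathbf A_4$, write $\varphi(\xi,\eta)=(\xi,-\eta)$, and parametrize the branch so that $\varphi$ changes the sign of the parameter. Then $\xi$ is even and $\eta$ is odd, so their orders are $2$ and $5$. This gives $\ell\cdot B\ge5+2$, a contradiction. Theorem 2 is proved. ∎

## 4. Perturbations

### 4.1. Local relations

Let $B'$ be as in Theorem 3. Its group $G'$ has abelianization $\mathbb Z_6$ and does not map onto $\mathbb S_3$. By van Kampen's theorem, $G'$ is the quotient of $G$ by the relations arising in the Milnor balls.

- At a perturbed point $\mathbf A_{n-1}$, the monodromy $S^n$ splits into smaller powers of $S$. So $n$ is replaced by a proper divisor.
- At a point $\mathbf D$, tilt the projection slightly to make it generic. The new local monodromies are then conjugates of braids $S^m$ or $S^mR^3$.
- At a perturbed point $\mathbf E_6$, the local group $\langle x,y\mid x^4=y^3\rangle$ is replaced by a quotient isomorphic to $\mathbb B_4$, $\mathbb B_3$ or $\mathbb Z$; see [D2].

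### 4.2. The curves of Theorem 2

Only the exceptional curve needs an argument. If $G'$ is nonabelian, it maps onto the group $\mathbb S_5$ of §3.5. There the vertices of degrees $5$ and $4$ have periods $5$ and $4$, so neither point of type $\mathbf A$ is perturbed. Hence a point $\mathbf E_6$ is perturbed. Its local group maps onto $G$, because $H$ carries a loop in both diagrams. So $\mathbb S_5$ is a quotient of $\mathbb B_4$.

This is impossible. The generators $\sigma_1,\sigma_2,\sigma_3$ would map to conjugate odd permutations. These cannot be transpositions, and any other odd element of $\mathbb S_5$ generates its own centralizer. So $\sigma_3$ is redundant, and $\mathbb S_5$ is a quotient of $\Gamma=\mathbb Z_2*\mathbb Z_3$. But a transposition and a $3$-cycle do not generate $\mathbb S_5$.

### 4.3. A point $\mathbf E_6$ acquires a cyclic group

Take this point for $P$. Then $a$ commutes with $x$, so $x=\bar a^3$. If $H$ carries a loop, $G'=\langle a,x\rangle$ is cyclic.

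Consider Family IV. If a neighbour of $H$ has period at most $2$, some frame $(a,q,r)$ has $[a,q]=1$, and $G'=\langle a,q\rangle$ is abelian. This covers every cactus with a leaf, since one of its leaves is unstarred. Three diagrams remain.

In $(6,6,4)$ and $(6,5,3,3)$, an ear has apex $H$ and base of degree $6$. Then $a$ commutes with $v^3$ and with $v^2=xa$. So $G'=\langle a,v\rangle$ is abelian.

In $(6,3,3,3,3)$, every other vertex is adjacent to $H$. If none of the new exponents of $S$ were at most $2$, all would be divisible by $3$. The vector $(0,1,1)\in V$, for which $a=x$, would then give an epimorphism $G'\to\mathbb S_3$.

### 4.4. Proof of Theorem 3

We may now assume that $B$ is reducible or marked $t$, and that no point $\mathbf E_6$ acquires a cyclic group.

First take the three diagrams with two stars, and pass to a quotient of $G'$ without centre. For $(3^*,2^*)$, the element $c=\bar y\bar x$ commutes with $x$, and hence so does $y$. For the other two, $c$ or $d$ in (2) commutes with $x$. Either condition gives $\bar yqy=\bar q$, and then $y^3=q^3=1$ forces $q=1$. So $G'$ is abelian, and we may assume that there is at most one star.

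Let $M'$ be generated by $M$ and the new monodromies at the points $\mathbf A$ and $\mathbf D$. It fixes the base frame in $G'$ and has two further properties.

1. *$M'$ is transitive on the three strands.* Indeed, $B'$ is irreducible, and perturbing the unibranch points $\mathbf E_6$ does not join components.
2. *$M'$ fixes no nonzero vector of $V$.* Such a vector would give an epimorphism $G\to\mathbb S_3$. On the local group of a point $\mathbf E_6$, this map either has abelian image or is the only epimorphism onto $\mathbb S_3$ up to conjugation. In both cases it factors through $\mathbb B_4$ and $\mathbb B_3$. So it would descend to $G'$.

Let $\Gamma'$ be the image of $M'$ in $\Gamma$, and let $n$ be its index. We show that $n=1$. If $T$ has $\varepsilon$ monogons and $s$ stars, the image of $M$ has index $24-8\varepsilon-6s$, the number of corners.

- If $B$ is reducible, then $\varepsilon=0$ and $M$ fixes a strand. By property 1, $3n$ divides $24$ or $18$.
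- If $B$ is marked $t$, then $s=0$ and $M$ fixes a line of $V$. The image of $M'$ in $SL(V)$ is generated by transvections, so by property 2 it is transitive on the four lines. Hence $4n$ divides $24-8\varepsilon$.

So $n\in\{1,2,3,4,6,8\}$. Moreover, $n\mid4$ if $\varepsilon>0$, and $n\mid6$ if $s=1$.

The modular curve of $\Gamma'$ is a sphere. For $p=2,3$, let $\nu_p$ be its number of elliptic points of order $p$, so that $\nu_p\equiv n\pmod p$. If $\nu_p\ge2$, there is an epimorphism $\Gamma'\to\mathbb Z_p$ killing all parabolic elements. But $\Gamma'$ is generated by parabolic elements and $\varepsilon$ elements of order $3$. Hence $\nu_2\le1$, and $\nu_3\le1$ if $\varepsilon=0$. This excludes every $n>1$:

- If $n=3$ or $6$, then $\nu_3=0$. The map of $\Gamma'$ is a single folded triangle, $(2,2,2)$, or $(4,1,1)$. So $\Gamma'$ is conjugate to $\Gamma_0(2)$, $\Gamma(2)$ or $\Gamma_0(4)$. Each fixes a strand, contrary to property 1.
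- If $n=4$, then $\nu_2=0$ and the map is $(3,1,E)$. So $\Gamma'$ is conjugate to $\Gamma_0(3)$ and fixes a line of $V$. Since $s=0$, the generators of $M'$ are unipotent and fix this line pointwise, contrary to property 2.
- If $n=2$ or $8$, then $\nu_3\ge2$, so $\varepsilon>0$ and $n=2$. Then $M'$ induces only even permutations of the strands. But a vertex of odd degree gives an odd permutation. The only relevant diagram without such a vertex is $(2,E,E)$. There $M'\ne M$ forces the node to be smoothed, which again gives an odd permutation.

Thus $\Gamma'=\Gamma$, so $M'$ contains $[M',M']=[\mathbb B_3,\mathbb B_3]$. This normal subgroup therefore fixes every frame in $G'$. It contains $S^{-2}R$, so $Rf=S^2f$ for every frame $f=(p,q,r)$. Comparing first entries gives $q=p$, and the same argument for $Rf$ gives $r=q$. Hence $G'$ is cyclic, and $G'=\mathbb Z_6$. ∎
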